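\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{On the Length of Augmenting Paths in Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The classical algorithms for maximum matching improve a matching along shortest augmenting paths, and they are fast if these paths are short. Bast, Mehlhorn, Sch\"afer and Tamaki showed that in a random graph of sufficiently large constant average degree $c$, every non-maximum matching has an augmenting path of length $O(\log n)$. The same has been conjectured for all $c$. We settle this conjecture for both bipartite and general random graphs: it is true for every $c\neq e$ and false for $c=e$. In particular, for $c\ne e$ the algorithms of Hopcroft--Karp and Micali--Vazirani run in time $O(n\log n)$ with probability $1-o(1)$.
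\end{abstract}

\section{Introduction}

Maximum matchings are usually computed by repeatedly enlarging a matching along augmenting paths. The algorithms of Hopcroft and Karp~\cite{HK} for bipartite graphs and of Micali and Vazirani~\cite{MV} for general graphs do this in \emph{phases}. A phase takes linear time and augments along a maximal collection of vertex-disjoint shortest augmenting paths. The worst-case bound on the number of phases is $O(\sqrt n)$, but experiments typically show logarithmic growth, see e.g.~\cite{BBD}.

We study two parameters of a graph $G$. Let $\ell(G)$ be the smallest $\ell\ge0$ such that \emph{every} non-maximum matching of $G$ has an augmenting path with at most $\ell$ edges. Let $h(G)$ be the largest possible number of phases, starting from the empty matching, over all ways of breaking ties. Each phase increases the length of a shortest augmenting path~\cite{HK}, so
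\begin{equation}\label{eq:hl}
h(G)\le (\ell(G)+1)/2 .
\end{equation}
We consider the random graph $G_{n,c}$ on $n$ vertices and the random bipartite graph $B_{n,c}$ with $n$ vertices in each class. In both, each possible edge is present independently with probability $c/n$, where $c>0$ is fixed. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

\paragraph{Large Average Degree}
Motwani~\cite{Mot} proved that random graphs have short augmenting paths when the average degree is at least logarithmic. Bast, Mehlhorn, Sch\"afer and Tamaki~\cite{BMST} reduced the required degree to a constant.

\begin{theorem}[\cite{BMST}]\label{thm:bmst}
Whp $\ell(G_{n,c})=O(\log n)$ if $c>32.67$, and $\ell(B_{n,c})=O(\log n)$ if $c>8.83$.
\end{theorem}

For $c<1$ the same conclusion is immediate, as all components have logarithmic size. It has been conjectured that no restriction on $c$ is needed, see~\cite{BMST} and the account in~\cite{DPR}. To our knowledge, Theorem~\ref{thm:bmst} has remained the best result on this question.

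More is known about other algorithms. The heuristic of Karp and Sipser~\cite{KS} finds a maximum matching of $G_{n,c}$ whp if $c<e$, and it misses the optimum by at most $n^{1/5+o(1)}$ edges if $c>e$, as shown by Aronson, Frieze and Pittel~\cite{AFP}. Chebolu, Frieze and Melsted~\cite{CFM} gave an exact algorithm with linear expected time for sufficiently large $c$. Algorithms with worst-case time $m^{1+o(1)}$ on graphs with $m$ edges are given in~\cite{CKL} for the bipartite case and in the recent preprint~\cite{OAI} for the general case.

\paragraph{Arbitrary Average Degree}
Our main theorem says that the conjecture has exactly one exception.

\begin{theorem}\label{thm:main}
Let $c>0$, and let $G$ be either $G_{n,c}$ or $B_{n,c}$.
\begin{enumerate}
\item If $c\neq e$, then there are constants $C_1,C_2>0$, depending only on $c$, such that whp
\[ C_1\log n\le h(G)\le \ell(G)\le C_2\log n .\]
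\item If $c=e$, then for every constant $C$ whp $\ell(G)\ge h(G)\ge C\log n$. Moreover, for every $\omega=\omega(n)\to\infty$, whp $h(G_{n,e})\ge n^{1/5}/\omega$.
\end{enumerate}
\end{theorem}

Thus for $c\ne e$ both classical algorithms take time $O(n\log n)$ whp, whatever matching they start from and however they break ties. We do not determine the order of $\ell(G)$ at $c=e$.

The upper bound builds on the analysis of cuckoo hashing by Fountoulakis, Panagiotou and Steger~\cite{FPS}. They control \emph{all} assignments at once through two properties of the underlying hypergraph. An expansion property takes a search to a linear number of vertices in logarithmically many steps. A density property, namely Hall's condition with linear slack, then ensures that a bounded number of further steps suffices. They establish the slack on a core of the hypergraph.

Three obstacles arise in our setting. First, the relevant core has an almost perfect matching, so there is no global slack. We show that all sets of intermediate size have slack nevertheless. Second, the core has many vertices of degree two, so small sets need not expand. We show that sufficiently large search trees do. Third, in a non-bipartite graph an alternating walk need not contain an augmenting path. Here it is essential that the second stage has bounded length, since short walks in a sparse random graph rarely close a cycle. The idea of growing alternating trees from both ends is from~\cite{BMST}. Expansion is also used to find short augmenting paths in~\cite{Mot,LN}.

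\paragraph{Outline}
In Section~\ref{sec:main} we state the density and expansion properties and derive Theorem~\ref{thm:main}. In Section~\ref{sec:density} we describe the graph that remains after removing leaves and prove that it has the density property. Section~\ref{sec:span} contains the proofs of the statements about trees and paths.

\section{Augmenting Paths and their Analysis}\label{sec:main}

\subsection{Leaf Removal \& Random Graphs}

A \emph{leaf} is a vertex of degree one. One \emph{round} of leaf removal simultaneously deletes all leaves and all their neighbors, and then discards all isolated vertices. This is the parallel form of the first stage of the Karp--Sipser heuristic. We write $G^{(0)}$ for $G$ without its isolated vertices, and $G^{(t)}$ for the graph left after $t$ rounds. The graph at which the process stops is the \emph{core} of $G$.

\begin{lemma}\label{lem:transfer}
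For every graph $G$ and every $t\ge0$ we have $\ell(G)\le \ell(G^{(t)})+4t$. Moreover, there is a matching $M_0$ on the deleted vertices such that, for every matching $M$ of $G^{(t)}$, the augmenting paths of $M\cup M_0$ in $G$ are exactly those of $M$ in $G^{(t)}$.
\end{lemma}
\begin{proof}
It is enough to treat $t=1$. Let $P$ be the set of neighbors of leaves, except that from a component that is a single edge we take only one end. For each $u\in P$ fix an adjacent leaf $u^*$, and set $M_0=\{uu^*:u\in P\}$. Every edge outside $G^{(1)}$ meets $P$. Hence the matching numbers of $G$ and $G^{(1)}$ differ by exactly $|P|$. An augmenting path of $M\cup M_0$ through $u\in P$ would have to end at the matched leaf $u^*$, which is impossible. This proves the second statement.

Now let $M$ be a non-maximum matching of $G$. If some $u\in P$ is unmatched, then $uu^*$ is augmenting. If $u,v\in P$ are matched to each other, then $u^*uvv^*$ is augmenting. Otherwise exactly $|P|$ edges of $M$ meet $P$, and the others form a non-maximum matching of $G^{(1)}$. Take a shortest augmenting path of this matching in $G^{(1)}$. If an end $w$ of the path is covered by $M$, then $wu\in M$ for some $u\in P$, and we extend the path by $wuu^*$. This gives an augmenting path of $M$ with at most four more edges.
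\end{proof}

For $c>e$ we will fix in Section~\ref{ssec:core} a slowly growing function $t(n)\le\log n$. We call $G^{(t(n))}$ the \emph{reduced graph}. It has $\Theta(n)$ vertices in each class whp.

\paragraph{Notation}
We treat both models together. For a subgraph $H$ of $B_{n,c}$ let $V_1,V_2$ be its two vertex classes, and for a subgraph $H$ of $G_{n,c}$ let $V_1=V_2=V(H)$. In both cases $N=|V_1|$. We write $d_v$ for the degree of $v$, and $\Gamma(S)$ for the set of vertices with a neighbor in $S$. Note that $\Gamma(S)$ may intersect $S$. Given a matching, a vertex is \emph{free} if it is unmatched; otherwise its partner is called its \emph{mate}. Logarithms are natural.

\subsection{Proof of Theorem~\ref{thm:main}: Analysis of the Search}

We first state the properties that give the upper bound for $c>e$. The remaining parts of the theorem depend only on the paths in $G^{(t)}$.

\subsubsection{Density Properties}

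\noindent\textbf{Property $D_{\eps,\delta}$}: Every $S\subseteq V_1$ with $|S|\ge\eps N$ and $|V_2\setminus\Gamma(S)|\ge\eps N$ satisfies
\[ |\Gamma(S)|\ge |S|+\delta N. \]

\begin{theorem}\label{thm:density}
Let $c>e$ and $\eps>0$. There is a $\delta=\delta(c,\eps)>0$ such that whp the reduced graph has Property~$D_{\eps,\delta}$.
\end{theorem}
\noindent The proof is given in Section~\ref{sec:density}.

\subsubsection{Expansion Properties}

A \emph{search tree} in $H$ is a subtree, not necessarily induced, whose vertices are properly colored \emph{outer} and \emph{inner} so that every inner vertex has degree two in the tree. Its \emph{size} is the number of outer vertices. A search tree of size $k$ has $2k-1$ vertices.

\medskip
\noindent\textbf{Property $\mathcal E_{\beta,\eps,C}$}: Let $T,T'$ be vertex-disjoint search trees of sizes $k,k'$, where $C\log N\le k\le2\eps N$ and $k'\le 2k$. Then at least $\beta k$ vertices outside $T\cup T'$ are adjacent to an outer vertex of $T$.

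\begin{proposition}\label{prop:expand}
Let $c>e$. There are constants $\beta,\eps\in(0,1)$ and $C>0$ such that whp the reduced graph has Property~$\mathcal E_{\beta,\eps,C}$.
\end{proposition}

We prove this in Section~\ref{ssec:expand}. The next statement is deterministic and is proved in Section~\ref{ssec:det}.

\begin{proposition}\label{prop:det}
Let $0<\beta<1$, $0<\delta\le\eps$ and $C>0$. There are constants $R,C'$ such that the following holds for large $N$. Suppose that $H$ has Properties $D_{\eps,\delta}$ and $\mathcal E_{\beta,\eps,C}$, and that for all but at most $\eps N/2$ vertices the ball of radius $R$ induces a tree. Then $\ell(H)\le C'\log N$.
\end{proposition}

\subsubsection{Path Properties}

A path in $H$ is \emph{bare} if all its vertices have degree two in $H$. Let $b(H)$ be the largest $k$ such that $H$ contains $k$ vertex-disjoint bare paths with $12k+5$ vertices each.

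\begin{lemma}\label{lem:bare}
For every graph $G$ and every $t\ge0$ we have $h(G)\ge b(G^{(t)})$.
\end{lemma}
\begin{proof}
Let $k=b(G^{(t)})\ge1$, fix $k$ such paths, and let $M$ be a maximum matching of $G^{(t)}$. A bare path contains at most one free vertex, since the part between two consecutive free vertices would be augmenting. So each of our paths has $6k+2$ consecutive matched vertices, and thus $3k$ consecutive edges of $M$. On the $j$th path, call the subpath spanned by those with numbers $k+1,\dots,k+j$ the $j$th \emph{block}. It has $2j-1$ edges. For $2\le i\le k$ let $M_i$ be obtained from $M$ by exchanging matching and non-matching edges on the blocks $i,\dots,k$. This makes the ends of these blocks free.

An augmenting path of $M_i$ must start at an end of one of these blocks. Otherwise it avoids them altogether and augments $M$. If it runs into the block, it equals the block. If it runs away from the block, it has more than $2k$ edges. Hence block $i$ is the unique shortest augmenting path of $M_i$, and by Lemma~\ref{lem:transfer} also of $M_i\cup M_0$ in $G$. In particular, $M_2\cup M_0$ is a maximal matching, so it is a possible outcome of the first phase. It is followed by $k-1$ further phases. (For $k=1$ the claim is trivial.)
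\end{proof}

The following statement is proved in Section~\ref{ssec:paths}.

\begin{proposition}\label{prop:paths}
Let $G$ be $G_{n,c}$ or $B_{n,c}$.
\begin{enumerate}
\item If $c<e$, then there are constants $t,C$ such that whp $G^{(t)}$ has no path with more than $C\log n$ edges.
\item For every $c>0$, whp $b(G^{(0)})=\Omega(\log n)$.
\item If $c=e$, then for every $C$ there is a constant $t$ such that whp $b(G^{(t)})\ge C\log n$.
\item For every $\omega\to\infty$, the core $H$ of $G_{n,e}$ satisfies $b(H)\ge n^{1/5}/\omega$ whp.
\end{enumerate}
\end{proposition}

\subsubsection{Proof of Theorem~\ref{thm:main}}

All lower bounds follow from~\eqref{eq:hl}, Lemma~\ref{lem:bare} and parts 2--4 of Proposition~\ref{prop:paths}. The upper bound for $c<e$ follows from part 1 and Lemma~\ref{lem:transfer}.

Let $c>e$, and let $H$ be the reduced graph. Take $\beta,\eps,C$ from Proposition~\ref{prop:expand}, then $\delta\le\eps$ from Theorem~\ref{thm:density}, and finally $R,C'$ from Proposition~\ref{prop:det}. Whp only $o(n)$ vertices of $G$ have a cycle in their ball of radius $R$, and the same then holds in the subgraph $H$. Since $N=\Theta(n)$, Proposition~\ref{prop:det} applies. By Lemma~\ref{lem:transfer}, $\ell(G)\le C'\log N+4t(n)=O(\log n)$. \qed

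\subsection{Proof of Proposition~\ref{prop:det}: Joining Two Search Trees}\label{ssec:det}

Let $M$ be a non-maximum matching, and take any augmenting path, with ends $v_1\in V_1$ and $v_2\in V_2$. We grow disjoint trees from $v_1$ and $v_2$ until they have linear size, and then join them by a walk of bounded length.

An \emph{$M$-tree} is a search tree, rooted at a free outer vertex, in which each inner vertex is matched to its child. Its paths from the root are alternating, and it contains the mate of each of its matched vertices. Let $k_0=\lceil C\log N\rceil$. If our path has fewer than $4k_0$ vertices, we are done. Otherwise its first and last $2k_0-1$ vertices form disjoint $M$-trees $T_1,T_2$ of size $k_0$.

Suppose that both trees have size $k<2\eps N$. By Property~$\mathcal E_{\beta,\eps,C}$, the outer vertices of $T_1$ have at least $\beta k$ neighbors outside the trees. If one of them is free, it extends a tree path to an augmenting path, and we stop. Otherwise these neighbors lie on at least $\lceil\beta k/2\rceil$ edges of $M$, all disjoint from the trees. We attach exactly that many of these edges to $T_1$, whose size is then at most $2k$. Next we do the same for $T_2$. Such a \emph{step} multiplies the common size by at least $1+\beta/2$ and increases the depths by at most two. So the depths stay $O(\log N)$, and we may assume that both trees reach size at least $2\eps N$. Let $O_i\subseteq V_i$ be the final set of outer vertices of $T_i$.

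Let $W$ be the vertex set of the two trees at the last time when their common size was at most $\delta N/8$. Then $|W|\le\delta N/2$, and $W$ is closed under taking mates. After this time there are at most
\[ j_0=1+\left\lceil \frac{\log(16\eps/\delta)}{\log(1+\beta/2)}\right\rceil \]
steps. Set $R=4j_0+\lceil4/\delta\rceil+1$, and let $S_0$ consist of those vertices in $O_1\setminus W$ whose ball of radius $R$ induces a tree. Then $|S_0|\ge\eps N$ and $|O_2\setminus W|\ge\eps N$.

Given $S_j$, we stop if $\Gamma(S_j)\setminus W$ contains a free vertex or a vertex of $O_2$. Otherwise let $S_{j+1}$ consist of $S_j$ and the mates of all vertices in $\Gamma(S_j)\setminus W$. In this case $\Gamma(S_j)$ misses $O_2\setminus W$, so Property~$D_{\eps,\delta}$ gives
\[ |S_{j+1}|\ge|\Gamma(S_j)|-|W|\ge|S_j|+\delta N/2 .\]
Hence we stop at some $j\le2/\delta$, with an edge $uw$ such that $u\in S_j$, and $w\notin W$ is free or lies in $O_2$.

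Every vertex of $S_j$ is the end of an alternating walk from $v_1$ whose last edge is in $M$. For $S_0$ this is the tree path. A vertex $x\in S_{i+1}\setminus S_i$ has a mate $y$ adjacent to some $x'\in S_i$. As $x'\neq x$, the edge $x'y$ is not in $M$, and we extend the walk to $x'$ by $y$ and $x$.

The edge $uw$ is not in $M$ either. This is clear if $w$ is free. Otherwise the mate of $w$ lies in $T_2$, so it is not in $S_0$, and it was not added later because we would have stopped first. We extend the walk to $u$ by $w$ and, if $w\in O_2$, by the path in $T_2$ from $w$ to $v_2$.

The result is an alternating walk of length $O(\log N)$ between free vertices. It consists of a path in $T_1\cap W$, a middle part outside $W$, and possibly a path in $T_2\cap W$. These three parts are vertex-disjoint. The middle part has at most $2j_0+2j+1+2j_0\le R$ edges and contains a vertex of $S_0$, so it lies within a tree. Being alternating, it never traverses an edge twice in succession, and so it is a path. The whole walk is therefore an augmenting path. \qed

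\section{Proof of Theorem~\ref{thm:density}: the Slack in Hall's Condition}\label{sec:density}

Call an edge \emph{loose} for $S\subseteq V_1$ if it can be written as $uv$ with $u\in V_1\setminus S$ and $v\in\Gamma(S)$. Suppose that some matching contains $k$ loose edges and leaves $f$ vertices free. Then $\Gamma(S)$ contains the mates of at least $|S|-f$ vertices of $S$, and at least $k$ vertices whose mates are not in $S$. Thus
\begin{equation}\label{eq:slack}
|\Gamma(S)|\ge|S|+k-f .
\end{equation}
We will show that sets of intermediate size have linearly many loose edges, and that an almost perfect matching can be made to contain most of a small random set of edges.

\subsection{Models of Random Graphs}

Given a degree sequence, let $L=\sum_{v\in V_1}d_v=\sum_{v\in V_2}d_v$. In the \emph{configuration model} each vertex $v$ receives $d_v$ half-edges, and these are paired uniformly at random. In the bipartite case the pairing is a random bijection between the half-edges of the two classes. Conditioned on being simple, the resulting graph is uniform among the graphs with these degrees. If $L\ge\sqrt n$, $\max_v d_v\le\log n$ and $\sum_v d_v^2=O(L)$, then the probability of being simple is bounded away from zero~\cite{McK84,McK85}. These conditions hold whp for all degree sequences below.

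\begin{lemma}\label{lem:uniform}
For every $t$, conditioned on its vertex set and its degrees, $G^{(t)}$ is a uniformly random simple graph (respectively, bipartite graph) with these degrees.
\end{lemma}
\begin{proof}
Replace the edges of $G^{(t)}$ inside $G$ by those of another graph with the same degrees. The new graph is as likely as $G$. The leaves of the first $t$ rounds lie outside $G^{(t)}$, so their edges are unchanged. By induction, all degrees and all deleted vertices in these rounds are unchanged too.
\end{proof}

It therefore suffices to prove whp statements about $G^{(t)}$ in the configuration model.

\subsection{Working near the Core: the Degree Sequence}\label{ssec:core}

The following recursion goes back to~\cite{KS,BG}. Let $f(x)=e^{-cx}$ and
\[ a_0=0,\qquad b_t=f(a_t),\qquad a_{t+1}=f(b_t),\qquad \lambda_t=c(b_t-a_t). \]

\begin{lemma}\label{lem:degrees}
For fixed $t\ge 0$ and $d\ge1$, the number of vertices of degree $d$ in each class of $G^{(t)}$, divided by $n$, converges in probability to $p_t(d)$, where
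\[ p_t(1)=\lambda_t(a_{t+1}-a_t)\qquad\text{and}\qquad p_t(d)=a_{t+1}\lambda_t^d/d!\quad(d\ge2). \]
\end{lemma}
\begin{proof}
The case $t=0$ is the Poisson law, so let $t\ge1$. The degree of a vertex in $G^{(t)}$ depends on a ball of bounded radius. Both models converge locally in probability to the Galton--Watson tree with $\mathrm{Po}(c)$ offspring, see~\cite{vdH}, so it suffices to consider the root of this tree.

For a non-root vertex $w$, run the process on the subtree of $w$ together with its parent, where the parent is never deleted and never counts as a leaf. As long as a vertex is present with degree at least two, the subtrees of its children evolve as in their own processes. So $w$ is deleted as a leaf within $t$ rounds if and only if all its children are deleted as neighbors of leaves within $t-1$ rounds of their processes. It is deleted as the neighbor of a leaf within $t$ rounds if and only if some child is deleted as a leaf within $t$ rounds. By induction, these events have probabilities $a_t$ and $1-b_t$.

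The root has degree $d\ge2$ after $t$ rounds if and only if no child is deleted as a leaf in these rounds and exactly $d$ children survive them. This has probability $e^{-ca_t}e^{-\lambda_t}\lambda_t^d/d!=a_{t+1}\lambda_t^d/d!$. For $d=1$, in addition some child must be deleted in round $t$ itself, as otherwise the root would have been a leaf earlier. This gives the extra factor $1-e^{-c(b_{t-1}-b_t)}=1-a_t/a_{t+1}$.
\end{proof}

Whp the degrees in $G$ are at most $\log n$ and the sum of their cubes is $O(n)$. Hence the first two moments of the degrees in $G^{(t)}$ converge as well.

Let $z$ be the fixed point of $f$. Then $a_t<z<b_t$, the $a_t$ increase, and the $b_t$ decrease. Moreover,
\begin{equation}\label{eq:ff}
(f\circ f)'(x)=c^2f(x)e^{-cf(x)}\le c/e\qquad\text{and}\qquad (f\circ f)'(z)=(cz)^2,
\end{equation}
with equality in the first bound for at most one $x$. For $c\le e$ it follows that $z$ is the only fixed point of $f\circ f$, so $a_t\to z$ and $\lambda_t\to0$. Since $cz\,e^{cz}=c$, we have $cz=1$ for $c=e$ and $cz>1$ for $c>e$. In the latter case $z$ is repelling, so $\lambda_t$ tends to some $\lambda>0$.

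For the rest of this section let $c>e$. As $t\to\infty$ we have $p_t(1)\to0$, and the distribution proportional to $p_t$ tends to the one with generating function
\[ \varphi(x)=\frac{e^{\lambda x}-1-\lambda x}{e^\lambda-1-\lambda}. \]
We now fix $t(n)\le\log n$ tending to infinity so slowly that, in probability, both $|V_1|/n$ and $|V_2|/n$ tend to the same positive constant, and the degree distribution in each class of $G^{(t(n))}$ tends to this limit. This defines the reduced graph $H$. We condition on its degrees, so we may assume that they are deterministic and converge in this way, together with their first two moments. In particular, $L=\Theta(N)$.

In the limit, the fraction of half-edges at vertices of degree two is $q=\lambda/(e^\lambda-1)$, and $\sum_{v\in V_i}d_v(d_v-1)/L$ equals $\mu=\lambda e^\lambda/(e^\lambda-1)$. We will use twice that
\begin{equation}\label{eq:subcrit}
q\mu=\left(\frac{\lambda/2}{\sinh(\lambda/2)}\right)^2<1 .
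\end{equation}

\subsection{Loose Edges}

\begin{lemma}\label{lem:loose}
For every $\eps>0$ there is a $\gamma>0$ such that whp every $S\subseteq V_1$ with $|S|\ge\eps N$ and $|V_2\setminus\Gamma(S)|\ge\eps N$ has more than $\gamma N$ loose edges.
\end{lemma}
\begin{proof}
Consider a labeling $\sigma$ of $V_i$ by at most four labels. Let $L_a$ be the total degree of the vertices with label $a$, let $p_a=L_a/L$, and set $w(\sigma)=\prod_{v\in V_i}p_{\sigma(v)}^{d_v/2}$. The standard lower bound for multinomial coefficients reads
\begin{equation}\label{eq:multi}
\Big(\frac{\prod_aL_a!}{L!}\Big)^{1/2}\le (L+1)^2\,w(\sigma).
\end{equation}
Call $\sigma$ \emph{balanced} if $L_a\le L-\eps N$ for all $a$. The balanced labelings with given values $L_a$ have total weight at most $\prod_{v}\sum_ap_a^{d_v/2}$. A factor in this product is at most $2$ if $d_v=1$, equals $1$ if $d_v=2$, and is at most $(1-\eps N/L)^{1/2}$ if $d_v\ge3$. There are $o(N)$ vertices of the first kind and $\Omega(N)$ of the last, and there are polynomially many choices for the $L_a$. So for some $\kappa=\kappa(c,\eps)>0$ and large $N$,
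\begin{equation}\label{eq:weights}
\sum_{\sigma\text{ balanced}}w(\sigma)\le e^{-\kappa N}.
\end{equation}

Suppose that $S$ violates the statement, and let $U=\Gamma(S)$. The total degrees $x$ of $S$ and $y$ of $U$ satisfy $\eps N\le x\le y\le L-\eps N$. Write $\Lambda=\sum_{i\le2\gamma N}\binom Li$, and note that $\Lambda= e^{O(\gamma\log(1/\gamma)N)}$.

In the bipartite case there are $y-x\le\gamma N$ loose edges. For fixed $S$ and $U$, all half-edges of $S$ are paired into $U$ with probability
\[ \binom y{y-x}\Big/\binom Lx=\binom{L-x}{y-x}\Big/\binom Ly .\]
By~\eqref{eq:multi}, the geometric mean of these two expressions is at most $(L+1)^4\Lambda\, w(\mathbf 1_S)w(\mathbf 1_U)$. Both indicator labelings are balanced. So for small $\gamma$ the sum over $S$ and $U$ is $o(1)$ by~\eqref{eq:weights}.

In the general case we use the balanced labeling $\sigma=(\mathbf 1_S,\mathbf 1_U)$. An edge that is not loose joins the labels $00$ and $00$, or $11$ and $11$, or $01$ and $10$. Fix $\sigma$, and fix the set of $2j\le2\gamma N$ half-edges that lie in loose edges, $j_a$ of which have label $a$. A set of $m$ half-edges has at most $\sqrt{m!}$ pairings, and there are $m!$ bijections between two such sets. So the number of compatible pairings is at most
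\[ \Big((2j)!\prod_a(L_a-j_a)!\Big)^{1/2}\le 4^{j}\Big(\prod_aL_a!\Big)^{1/2}, \]
where we used $(2j)!\le4^{2j}\prod_aj_a!$. The number of all pairings is at least $\sqrt{L!/L}$. Summing over the set of half-edges and using~\eqref{eq:multi}, the probability that $\sigma$ arises is at most $(L+1)^34^{\gamma N}\Lambda\, w(\sigma)$. For small $\gamma$, the claim follows again from~\eqref{eq:weights}.
\end{proof}

\subsection{Matchings through Random Edges}

For a probability generating function $\psi$ with $0<\psi'(1)<\infty$, let $\mathrm{GW}(\psi)$ be the Galton--Watson tree in which the offspring of the root has generating function $\psi$, and that of every other vertex has generating function $\psi'/\psi'(1)$. We use the following theorem of Bordenave, Lelarge and Salez.

\begin{theorem}[\cite{BLS}]\label{thm:bls}
If a sequence of finite graphs converges locally to $\mathrm{GW}(\psi)$, then the proportion of vertices left free by a maximum matching tends to $\max_{0\le x\le1}F_\psi(x)$, where
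\[ F_\psi(x)=x\psi'(1-x)+\psi(1-x)+\psi\Big(1-\frac{\psi'(1-x)}{\psi'(1)}\Big)-1 .\]
\end{theorem}

By passing to subsequences, the same holds with convergence in probability. The proof of the next claim follows the log-concavity argument in~\cite{BLS}.

\begin{claim}\label{cl:F}
We have $F_\varphi(0)=F_\varphi(1)=0$, and $F_\varphi(x)<0$ for $0<x<1$.
\end{claim}
\begin{proof}
The first statement follows from $\varphi(0)=\varphi'(0)=0$. Let
\[ g(x)=\frac{\varphi'(1-x)}{\varphi'(1)}=\frac{e^{\lambda(1-x)}-1}{e^\lambda-1}. \]
Differentiation gives
\[ F_\varphi'(x)=\varphi''(1-x)\big(g(g(x))-x\big)\qquad\text{and}\qquad (g\circ g)'(x)=q\mu\, e^{\lambda(1-x-g(x))}. \]
As $x+g(x)$ is strictly convex, $(g\circ g)'$ takes the value $1$ at most twice. So $g\circ g$ has at most three fixed points, two of which are $0$ and $1$. Hence $F'_\varphi$ has at most one zero in $(0,1)$, and by Rolle's theorem $F_\varphi$ has none. By~\eqref{eq:subcrit} we have $(g\circ g)'(0)<1$, so $F_\varphi$ is negative just to the right of $0$.
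\end{proof}

Mark each edge of $H$ independently with probability $\eta$, and let $H_\eta$ be obtained by deleting both ends of every marked edge. Let $Z_\eta$ be the number of vertices of $H_\eta$ left free by a maximum matching of $H_\eta$.

\begin{lemma}\label{lem:robust}
For fixed $0<\eta<1/2$, the ratio $Z_\eta/N$ converges in probability to a constant $\rho(\eta)$. Moreover, $\rho(\eta)=o(\eta)$ as $\eta\to0$.
\end{lemma}
\begin{proof}
The configuration model converges locally in probability to $\mathrm{GW}(\varphi)$, see~\cite{vdH}. The same exploration argument applies in the bipartite case, as both classes have the same limiting degree distribution. In the limit tree, a child that is reached by an unmarked edge survives with probability $s=\varphi'(1-\eta)/\varphi'(1)$. Given that the root survives, its number of surviving children has generating function
\[ \psi(x)=\frac{\varphi\big((1-\eta)(1-s+sx)\big)}{\varphi(1-\eta)} .\]
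For any other surviving vertex we obtain the same expression with $\varphi'$ in place of $\varphi$, which equals $\psi'(x)/\psi'(1)$. So $H_\eta$ retains a fraction $\varphi(1-\eta)+o(1)$ of the vertices and converges locally to $\mathrm{GW}(\psi)$. By Theorem~\ref{thm:bls} it remains to show that $\max F_\psi=o(\eta)$.

Since $1-s=O(\eta)$ and $\varphi(0)=\varphi'(0)=0$, we have $\psi(0)=O(\eta^2)$ and $\psi'(0)=O(\eta)$. Therefore $F_\psi(0)=\psi(0)=O(\eta^2)$ and, by Taylor's theorem,
\[ F_\psi(1)=\psi'(0)+\psi(0)+\psi\big(1-\psi'(0)/\psi'(1)\big)-1=O(\eta^2). \]
Now $F_\psi(x)$ is a smooth function of $(x,\eta)$, and we have just seen that its derivative in $\eta$ at $\eta=0$ vanishes for $x\in\{0,1\}$. So for some constant $K$,
\[ F_\psi(x)\le F_\varphi(x)+K\eta\min\{x,1-x\}+K\eta^2 .\]
Fix $\xi>0$. By Claim~\ref{cl:F}, for small $\eta$ the right-hand side is negative on $[\xi,1-\xi]$, and it is at most $K\eta\xi+K\eta^2$ elsewhere. As $\xi$ is arbitrary, the lemma follows.
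\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Take $\gamma$ from Lemma~\ref{lem:loose}, and a constant $K=K(c)$ with $\sum_vd_v^2\le KN$. Choose $\eta>0$ so small that $3K\eta^2+\rho(\eta)\le\gamma\eta/4$. As $Z_\eta/N$ is bounded, Lemma~\ref{lem:robust} implies that whp $\mathbb E(Z_\eta\mid H)\le(\rho(\eta)+\gamma\eta/4)N$. Fix a graph $H$ that satisfies this bound and the conclusion of Lemma~\ref{lem:loose}, and fix any $S$ as in Property~$D_{\eps,\delta}$.

Let $X$ be the number of marked edges that share an end with another marked edge. Then $\mathbb E X\le K\eta^2N$. The remaining marked edges, together with a maximum matching of $H_\eta$, form a matching of $H$ with at most $2X+Z_\eta$ free vertices. It contains all but at most $X$ of the marked loose edges. Taking the expectation of~\eqref{eq:slack} over the marks gives
\[ |\Gamma(S)|-|S|\ge\eta\gamma N-3\,\mathbb E X-\mathbb E(Z_\eta\mid H)\ge\gamma\eta N/2 .\]
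So we may take $\delta=\gamma\eta/2$.
\end{proof}

\section{Trees and Paths after Leaf Removal}\label{sec:span}

\subsection{Proof of Proposition~\ref{prop:expand}}\label{ssec:expand}

We keep the notation of Section~\ref{ssec:core}. The \emph{surplus} of a search tree is the sum of $d_v-2$ over its outer vertices.

\begin{lemma}\label{lem:surplus}
There are constants $\beta,\eps_0\in(0,1)$ and $C>0$ such that whp every search tree in $H$ of size $k\in[C\log N,\eps_0N]$ has surplus at least $8\beta k$.
\end{lemma}
\begin{proof}
By~\eqref{eq:subcrit} there is a $Y>0$ with $qy<Y$, where $y=1+\mu Y$. Choose first $0<x<1/y$ and then $\theta>1$ such that
\begin{equation}\label{eq:choice}
\theta(qy+xy^2)<Y .
\end{equation}
Fix the class that contains the outer vertices. Let $q_d$ be the fraction of its half-edges at vertices of degree $d$, and let $\hat\mu=\sum d_v(d_v-1)/L$, summed over the class of the inner vertices. Then $q_1\to0$, $q_2\to q$ and $\hat\mu\to\mu$.

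A search tree with an outer root can be described as follows. Each half-edge of an outer vertex, except the one leading to its parent, is either unused or used. For a used half-edge we specify its partner at an inner vertex, a second half-edge of that vertex, and the partner of the latter at a new outer vertex. Give each specified pair the weight $1/L$, and each outer vertex $v$ the weight $\theta x^{d_v-2}$. The weight of a description is the product of these weights. For an upper bound we allow vertices to be repeated.

Let $Y_i$ be the total weight of the branches with at most $i$ generations of outer vertices, including the pair through which their first outer vertex is entered. Then $Y_0=0$ and
\[ Y_{i+1}=\theta\sum_{d\ge1}q_d\,x^{d-2}(1+\hat\mu Y_i)^{d-1}. \]
Put $\hat y=1+\hat\mu Y$. For large $N$ we have $x\hat y\le1$, so $Y_i\le Y$ implies
\[ Y_{i+1}\le\theta\,(q_1/x+q_2\hat y+x\hat y^2)\le Y \]
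by~\eqref{eq:choice}. Hence all descriptions together have weight at most $\sum_v\theta x^{d_v-2}\hat y^{d_v}=O(N)$.

A tree of size $k\le\eps_0N$ consists of $2(k-1)$ pairs. As $L\ge N$, it is present with probability at most
\[ (L-4k)^{-2(k-1)}\le L^{-2(k-1)}(1-4\eps_0)^{-2k}. \]
If its surplus is less than $8\beta k$, its weight is at least $\theta^kx^{8\beta k}L^{-2(k-1)}$. Choose $\beta$ and $\eps_0$ so small that $x^{-8\beta}(1-4\eps_0)^{-2}\le\theta^{1/2}$. Then the expected number of such trees of size $k$ is $O(N\theta^{-k/2})$. For $C=4/\log\theta$, the sum over $k\ge C\log N$ is $o(1)$.
\end{proof}

We also need the familiar fact that small sets are sparse. Let $\alpha=\beta/4$ and $u\le\eps_1n$, where $\eps_1>0$ is small. The expected number of sets of $u$ vertices of $G$ that span at least $j=\lceil(1+\alpha)u\rceil$ edges is at most
\[ \binom{2n}{u}\binom{\binom u2}{j}\Big(\frac cn\Big)^j\le\left[\frac{2en}{u}\Big(\frac{ecu}{2n}\Big)^{1+\alpha}\right]^u=\big[O\big((u/n)^\alpha\big)\big]^u .\]
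For small $\eps_1$ the sum over $u$ is $o(1)$. So whp every set $U$ of at most $\eps_1n$ vertices spans fewer than $(1+\beta/4)|U|$ edges in $G$, and hence in $H$.

Set $\eps=\min\{\eps_0/2,\eps_1/14\}$, and let $T,T'$ be as in Property~$\mathcal E_{\beta,\eps,C}$. The edges of $T$ use $2(k-1)$ half-edges at its outer vertices. By Lemma~\ref{lem:surplus}, these vertices are therefore incident to at least $4\beta k$ further edges. Suppose that they have fewer than $\beta k$ neighbors outside $T\cup T'$. These neighbors and the two trees form a set $U$ with $|U|\le7k\le\eps_1n$. For large $N$, it spans at least
\[ (|U|-\beta k-2)+4\beta k\ge|U|+2\beta k>(1+\beta/4)|U| \]
edges, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:paths}}\label{ssec:paths}

\emph{Part 1.} Let $c<e$. By~\eqref{eq:ff} we have $a_{t+1}-a_t\ge(1-c/e)(z-a_t)$. Since $|f'|\le c$, we also have $\lambda_t\le c(1+c)(z-a_t)$. Hence $p_t(1)=\Omega(\lambda_t^2)$ as $t\to\infty$, and for a sufficiently large constant $t$,
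\[ \sum_{d\ge1}d(d-2)p_t(d)=-p_t(1)+O(\lambda_t^3)<0 .\]
Equivalently, $\mu_t=\sum_dd(d-1)p_t(d)\big/\sum_ddp_t(d)$ is less than $1$. For $j=O(\log n)$, the expected number of paths with $j$ edges in the configuration model is at most $O(n)(\mu_t+o(1))^{j-1}$. This is $o(1)$ for $j=\lceil C\log n\rceil$ and large $C$.

\medskip\noindent
\emph{Parts 2 and 3.} Fix $t$. The fraction of half-edges of $G^{(t)}$ at vertices of degree two tends to
\[ r_t=\frac{2p_t(2)}{\sum_ddp_t(d)}=\left(\frac{a_{t+1}-a_t}{a_{t+1}\lambda_t}+\frac{e^{\lambda_t}-1}{\lambda_t}\right)^{-1}\in(0,1). \]
We expose the pairing in \emph{trials}. A trial starts at an untouched vertex of degree two and reveals the partner of one of its half-edges. As long as it arrives at an untouched vertex of degree two, it continues through the other half-edge of that vertex. It succeeds and stops once it has collected $K$ such vertices. Successful trials give vertex-disjoint bare paths.

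Take $K=\lfloor\log n/(4\log(1/r_t))\rfloor$ and perform $\lfloor\sqrt n\rfloor$ trials. They touch $o(n)$ vertices, so each succeeds, given the past, with probability at least $(r_t-o(1))^K\ge n^{-1/4-o(1)}$. Whp at least $K$ trials succeed, and then
\[ b(G^{(t)})\ge\frac{\log n}{48\log(1/r_t)}-2 .\]
Taking $t=0$ proves part 2. If $c=e$, then $(f\circ f)'(z)=1$ by~\eqref{eq:ff}, so $a_{t+1}-a_t=o(z-a_t)=o(\lambda_t)$ as $t\to\infty$. Together with $\lambda_t\to0$ this gives $r_t\to1$, which proves part 3.

\medskip\noindent
\emph{Part 4.} Here we use the description of the critical core by Budzinski and Contat.

\begin{theorem}[\cite{BC}]
Let $D_d$ be the number of vertices of degree $d$ in the core of $G_{n,e}$. Then
\[ \Big(n^{-3/5}D_2,\ n^{-2/5}D_3,\ n^{-1/5}D_4,\ D_5,\ \sum_{d\ge6}D_d\Big) \]
converges in distribution to a finite random vector whose first coordinate is almost surely positive and whose last coordinate is $0$.
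\end{theorem}

We may assume that $\omega\le\log n$. Whp the core has at least $\omega^{-1/4}n^{3/5}$ vertices of degree two, and at most $\omega^{1/4}n^{2/5}$ half-edges at its other vertices. Lemma~\ref{lem:uniform} applies to the core, as it equals $G^{(n)}$. Perform $K=\lceil13n^{1/5}/\omega\rceil$ trials, each aiming for $K$ vertices. They touch at most $n^{2/5}$ vertices. So each step fails with probability $O(\omega^{1/2}n^{-1/5})$, and each trial fails with probability $O(\omega^{-1/2})$. By Markov's inequality, whp at least $K/2$ trials succeed, and then $b(H)\ge\lfloor(K-5)/12\rfloor\ge n^{1/5}/\omega$. \qed

\end{document}
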